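\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{\sc Joint moments with real exponents for orthogonal and symplectic families of $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
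\maketitle

\begin{abstract}
We prove asymptotic formulae for joint moments of $L$-functions and their derivatives, integrated along the critical line, in which the total degree is four and the exponents of the function and its first derivative are real. For quadratic $L$-functions over a fixed finite field the result is unconditional. For newforms of a single prime level and given root number it assumes GRH. In each case the answer is an arithmetic factor times the corresponding average over $\mathrm{USp}(2N)$, $\mathrm{SO}(2N)$ or $\mathrm{O}^-(2N)$. We also find the limiting law of the logarithmic derivative weighted by the fourth power, the fourth moment at the extrema, and the fourth moment of the derivative at the zeros. The corresponding problems for the Riemann zeta function are open.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

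Keating and Snaith \cite{KS} used characteristic polynomials to predict the moments of $L$-functions with real exponents, and Hughes \cite{Hughes} did the same for joint moments with the derivative. The matrix side of this theory is now well developed. For $\mathrm{U}(N)$ see \cite{Winn,AKW,ABGS}. For $\mathrm{USp}(2N)$ and $\mathrm{SO}(2N)$, following work on integer exponents \cite{Altug,AB}, Assiotis, Gunes, Keating and Wei \cite{AGKW} obtained the asymptotics of joint moments of all derivatives with real exponents, and a Painlev\'e description of the second derivative case in the full range of exponents is given in \cite{ABKSW}. These results are meant as predictions for $L$-functions, which raises the following problem.

\begin{problem}\label{prob}
For a family of $L$-functions of orthogonal or symplectic type, prove an asymptotic formula for joint moments in which the exponents vary continuously, and show that it agrees with random matrix theory.
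\end{problem}

The known asymptotics for such families concern polynomials in the $L$-function and its derivatives. Examples are the fourth moments of Kowalski, Michel and VanderKam \cite{KMV} and of Florea \cite{Florea}, and the integer moments over sufficiently large finite fields \cite{BDPW,MPPRW}. For Hardy's function $Z(t)$ one non-polynomial case is known: Conrey and Ghosh \cite{CG} evaluated $\int_0^T|ZZ'|$ on the Riemann hypothesis. In total degree four the polynomial cases are due to Conrey \cite{Conrey}, but neither $\int_0^T|Z^3Z'|$ nor $\sum|\zeta'(\rho)|^4$ has been evaluated. The latter is the case $k=2$ of the conjecture of Hughes, Keating and O'Connell \cite{HKO}, and Ng \cite{Ng} found its order of magnitude on RH.

In this paper we solve Problem \ref{prob} in total degree four for one family of each type. We know of no earlier solution, in any total degree, for a family of $L$-functions of bounded degree over a fixed global field. As in \cite{CIS}, we integrate the completed $L$-function along the critical line. This integration is essential to the method, so we do not prove the conjecture of \cite{AGKW}, which concerns the single point $s=1/2$ and every total degree.

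\subsection{Asymptotics of the joint moments}

\begin{defn}
A tuple $\bh=(h_0,\dots,h_m)$ is admissible if $h_0>-1$ and $h_1\geq0$ are real, $h_2,\dots,h_m$ are non-negative even integers, and $\sum_jh_j=4$. We put $\|\bh\|=\sum_jjh_j$.
\end{defn}

The main example is $\bh=(4-h,h)$ with $0\leq h<5$. We attach three parameters to each of the following matrix ensembles $G$:
\[
\begin{array}{c|ccc}
 &\mathrm{SO}(2N)&\mathrm{O}^-(2N)&\mathrm{USp}(2N)\\ \hline
\sigma&1&1&-1\\
\varepsilon&1&-1&-1\\
\kappa=8-2\sigma&6&6&10
\end{array}
\]
For a matrix $U$ in $G$ let $Z_U(t)=\e^{-\ii Nt}\det(1-\e^{\ii t}U)$. We first record the prediction.

\begin{thm}\label{thm:matrix}
For admissible $\bh$ the following limit exists and is finite:
\[
\mathfrak c_G(\bh)=\lim_{N\to\infty}\frac1{N^{\kappa-1+\|\bh\|}}\int_G\int_0^\pi\prod_{j=0}^m\big|Z_U^{(j)}(t)\big|^{h_j}\,\di t\,\di\mu_{\mathrm{Haar}}(U).
\]
\end{thm}

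Our orthogonal family is the set $H_k^*(q)$ of newforms of weight $k$ and prime level $q$. We fix $k\in\{4,6,8,10,14\}$, so that there are no oldforms. Let $\omega_f=\Gamma(k-1)/((4\pi)^{k-1}\langle f,f\rangle)$ be the harmonic weight and $\varepsilon_f$ the root number, and put
\[
N=\log\frac{\sqrt q}{2\pi},\qquad \Lambda_f(\tfrac12+u)=\e^{Nu}\frac{\Gamma(k/2+u)}{\Gamma(k/2)}L(\tfrac12+u,f)=\varepsilon_f\Lambda_f(\tfrac12-u).
\]

\begin{thm}\label{thm:modular}
Assume GRH for Dirichlet $L$-functions and for the functions $L(s,f)$. Let $G=\mathrm{SO}$ if $\varepsilon=1$ and $G=\mathrm O^-$ if $\varepsilon=-1$. For admissible $\bh$, as $q\to\infty$ through primes,
\[
\sum_{\substack{f\in H_k^*(q)\\ \varepsilon_f=\varepsilon}}\omega_f\int_{-\infty}^\infty\prod_{j=0}^m\big|\Lambda_f^{(j)}(\tfrac12+\ii t)\big|^{h_j}\di t=\Big(\frac3{\pi^2}\,\mathfrak c_G(\bh)+o(1)\Big)N^{5+\|\bh\|}.
\]
\end{thm}

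For the symplectic family, $q$ is instead a fixed prime with $q\equiv1\pmod 4$, as in \cite{Florea}. Let $\cH_n$ be the set of monic square-free polynomials of degree $n$ in $\mathbb F_q[x]$, let $\chi_D=(D/\cdot)$, and put
\[
\cL(u,\chi_D)=\sum_{f\text{ monic}}\frac{\chi_D(f)}{\sqrt{|f|}}u^{\deg f},\qquad Z_D(t)=\e^{-\ii Nt}\cL(\e^{\ii t},\chi_D)\quad(D\in\cH_{2N+1}).
\]
Thus $N$ is the genus. The arithmetic factor of the fourth moment \cite{AK} is
\[
\mathfrak a_q=\prod_P\Big(1-\frac1{|P|}\Big)^{10}\Big(1+\frac{|P|}{|P|+1}\sum_{i\geq1}\frac{d_4(P^{2i})}{|P|^i}\Big).
\]

\begin{thm}\label{thm:ff}
For admissible $\bh$, with $q$ fixed and $N\to\infty$,
\[
\frac1{|\cH_{2N+1}|}\sum_{D\in\cH_{2N+1}}\int_0^\pi\prod_{j=0}^m\big|Z_D^{(j)}(t)\big|^{h_j}\di t=\big(\mathfrak a_q\,\mathfrak c_{\mathrm{USp}}(\bh)+o(1)\big)N^{9+\|\bh\|}.
\]
\end{thm}

\subsection{The limiting law, and moments at the zeros and extrema}

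We treat the three settings together. For a newform put $Z(t)=\Lambda_f(\frac12-\ii t)$. Let $\langle\,\cdot\,\rangle$ denote the average over the family, as in the theorems above, of $\int_\R\di t$ for newforms and of $\frac12\int_0^{2\pi}\di t$ in the other two settings. Let $\mathfrak a$ be $1$, $3/\pi^2$ or $\mathfrak a_q$ for matrices, newforms or polynomials respectively. Statements about newforms always assume GRH. Define the entire function
\begin{equation}\label{Phi}
\Phi_G(\xi)=\frac{\e^{-\xi}}{2\pi\ii}\oint_{|x|=2}\frac{\e^{\frac{(4-\sigma)\xi}{2x}+\frac{\xi^2}{8x^2}}}{(2x)^\kappa}\bigg(\e^{4x}+\frac{\varepsilon}{2\pi\ii}\oint_{|v|=1}\Big(\frac{2x-v}{v}\Big)^4\e^{\frac\xi v-\frac\xi{2x-v}}\frac{\e^{2x+2v}}{2(x-v)}\,\di v\bigg)\di x.
\end{equation}

\begin{thm}\label{thm:law}
In each of the three settings, the law of $Z'(t)/(NZ(t))$ under the weight $|Z(t)|^4$ converges to the law with characteristic function $\Phi_G(|\xi|)/\Phi_G(0)$. Moreover, with $t_n$ running over the zeros of $Z$,
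\[
\Big\langle|Z'(t)|^4\sum_n\delta(t-t_n)\Big\rangle\sim-2\,\mathfrak a\,\Phi_G^{(5)}(0)\,N^{\kappa+4}.
\]
\end{thm}

By the usual formula for absolute moments, for $0<h<5$ with $h\neq2,4$,
\[
\mathfrak c_G(4-h,h)=-4\,\Gamma(h+1)\sin\frac{\pi h}2\int_0^\infty\Big(\Phi_G(\xi)-\sum_{2j<h}\Phi_G^{(2j)}(0)\frac{\xi^{2j}}{(2j)!}\Big)\frac{\di\xi}{\xi^{h+1}}.
\]
The Taylor coefficients of \eqref{Phi} are finite sums of residues, and one finds
\[
\begin{array}{c|ccc}
 &\mathrm{SO}&\mathrm O^-&\mathrm{USp}\\ \hline
\Phi_G(0)&13/60&1/20&23/181440\\
-2\Phi_G^{(5)}(0)&863/403200&5603/1209600&11001/14!
\end{array}
\]
In particular the limiting law is not a point mass, and $\mathfrak c_G(4-h,h)>0$ for $0\leq h<5$. We obtain the following analogues of the two problems for $\zeta$ mentioned above.

\begin{cor}\label{cor}
Unconditionally, with $t_n$ running over the $2N$ zeros of $Z_D$,
\[
\frac1{|\cH_{2N+1}|}\sum_D\sum_n|Z_D'(t_n)|^4\sim\frac{22002}{14!}\,\mathfrak a_qN^{14}.
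\]
On GRH,
\[
\sum_{\varepsilon_f=1}\omega_f\sum_{\rho}|\Lambda_f'(\rho)|^4\sim\frac{863\,N^{10}}{134400\,\pi^2},\qquad
\sum_{\varepsilon_f=-1}\omega_f\sum_{\rho}|\Lambda_f'(\rho)|^4\sim\frac{5603\,N^{10}}{403200\,\pi^2}.
\]
In all three settings, with $\lambda$ running over the local maxima of $|Z|$,
\[
\Big\langle|Z(t)|^4\sum_\lambda\delta(t-\lambda)\Big\rangle\sim2\,\mathfrak a\,\mathfrak c_G(3,1)N^{\kappa}.
\]
\end{cor}

\subsection{Ideas behind the proofs}

When the zeros of $Z$ are real, $\exp(-\ii\xi Z'/NZ)$ is bounded and holomorphic in the upper half-plane for $\xi\geq0$. The weighted characteristic function of $Z'/NZ$ is therefore a contour integral of an Euler product. The use of contour integration for a non-polynomial moment goes back to Conrey and Ghosh \cite{CG}, and the same half-plane property underlies the Cauchy laws of Aizenman and Warzel \cite{AW}.

In degree four the relevant coefficients have size the square of the conductor. This is exactly the limit of Petersson's formula under GRH \cite{ILS}, and of Poisson summation. Summing over the family gives two main terms, which are the zero-swap and one-swap terms of the recipe of \cite{CFKRS}, and an integral over a dual family. No power can be saved in the dual integral. However, it is only as large as a unitary fourth moment, $N^4$ or $N^{4+o(1)}$, whereas the central point raises the main term to $N^5$ or $N^9$. For $\zeta$ there is no such margin. Logarithmic savings at a critical length were used for central values by Soundararajan and Young \cite{SY} and by Florea \cite{Florea}. In weight $2$ our sum over Kloosterman moduli loses the one available logarithm, which is why we take $k\geq4$.

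\section{Reduction to a characteristic function}\label{sec:red}

\subsection{Notation}

Fix $K\geq1$. Let $\ba=(\alpha_1,\dots,\alpha_4)$ with $|\alpha_j|\leq1/10$, let $\Sigma=\sum_j\alpha_j$, and let $|\xi|\leq K+1$. Throughout, $\delta>0$ is arbitrarily small and $N$ is large. Estimates are uniform in $\ba$ and in complex $\xi$, so that they may be differentiated in $\xi$ by Cauchy's formula. The exceptions are those which rest on Lemma \ref{lem:dual} or on \eqref{ffA}, where $\xi$ is real and the derivative is bounded directly. Put
\[
\beta(t)=\sum_{j=1}^4\e^{-\alpha_jt}+\xi t,\qquad\gamma(t)=\tfrac12\big(\beta(t)^2-\sigma\beta(2t)\big).
\]
Both have the form $\psi(t)=\sum_\nu(c_\nu+c'_\nu t)\e^{-\nu t}+c''t^2$ with integers $c_\nu$ and $|\nu|\leq1/5$, and $\beta(0)=4$, $\gamma(0)=\kappa$. For such $\psi$ define
\begin{gather*}
\cZ_\psi(u)=\exp\sum_{n\geq1}\psi\Big(\frac nN\Big)\frac{u^n}n,\qquad
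\zeta_\psi(s)=\prod_p\exp\sum_{j\geq1}\psi\Big(\frac{j\log p}N\Big)\frac{p^{-js}}j,\\
R_\psi(x)=\prod_\nu(x+\nu)^{-c_\nu}\exp\Big(\sum_\nu\frac{c_\nu'}{x+\nu}+\frac{c''}{x^2}\Big).
\end{gather*}
Explicitly, with $u_\nu=u\e^{-\nu/N}$ and $s_\nu=s+\nu/N$,
\begin{align*}
\cZ_\psi(u)&=\prod_\nu(1-u_\nu)^{-c_\nu}\exp\Big(\sum_\nu\frac{c'_\nu}N\frac{u_\nu}{1-u_\nu}+\frac{c''}{N^2}\frac u{(1-u)^2}\Big),\\
\zeta_\psi(s)&=\prod_\nu\zeta(s_\nu)^{c_\nu}\exp\Big(-\sum_\nu\frac{c'_\nu}N\frac{\zeta'}\zeta(s_\nu)+\frac{c''}{N^2}\Big(\frac{\zeta'}\zeta\Big)'(s)\Big).
\end{align*}
Hence, for $1/2\leq|x|\leq5$,
\begin{equation}\label{scale}
\cZ_\psi(\e^{-x/N})\quad\text{and}\quad\zeta_\psi(1+x/N)\quad\text{both equal}\quad N^{\psi(0)}R_\psi(x)\big(1+O(1/N)\big).
\end{equation}

For a prime $p$ put $t=\log p/N$ and
\[
A_p(X)=\exp\sum_{j\geq1}\beta(jt)\frac{X^j}j=\sum_{j\geq0}a_jX^j.
\]
For a prime polynomial $P$ define $A_P$ in the same way, with $t=\deg P/N$. Then
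\begin{equation}\label{a2}
a_1=\beta(t),\qquad\gamma(t)=a_1^2-a_2\ \text{ if }\sigma=1,\qquad\gamma(t)=a_2\ \text{ if }\sigma=-1.
\end{equation}
Since $\log A_p(X)\ll_\delta1$ on $|X|=p^{-\delta}$, the coefficients of $X^j$ in $A_p^{\pm1}$ are $O_\delta(p^{j\delta})$, and likewise for $A_P$. Finally, set
\[
\Phi_G(\xi,\ba)=\frac{\e^{\Sigma-\xi}}{2\pi\ii}\oint_{|x|=2}R_\gamma(2x)\bigg(\e^{4x}+\frac\varepsilon{2\pi\ii}\oint_{|v|=1}\frac{R_\beta(v)}{R_\beta(2x-v)}\frac{\e^{2x+2v}}{2(x-v)}\,\di v\bigg)\di x,
\]
which reduces to \eqref{Phi} at $\ba=0$.

\subsection{Proofs of the main results}

For real $\xi\geq0$ let
\[
I(\xi,\ba)=\Big\langle\prod_{j=1}^4Z\Big(t+\frac{\ii\alpha_j}N\Big)\exp\Big(-\frac{\ii\xi}N\frac{Z'}Z(t)\Big)\Big\rangle.
\]
In each setting $Z$ is even or odd and has only real zeros. Its product expansion shows that $\Im Z'/Z<0$ for $\Im t>0$, so the exponential is bounded by $1$ there. By dominated convergence and Cauchy's theorem, the $t$-integral may be moved to any horizontal line in the upper half-plane. In particular, $I$ is differentiable in $\xi\in[0,\infty)$.

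\begin{prop}\label{prop:key}
In each of the three settings, for $j=0,1$ and uniformly in $0\leq\xi\leq K$ and $\ba$,
\[
\partial_\xi^jI(\xi,\ba)=2\pi\mathfrak a\,N^{\kappa-1}\big(\partial_\xi^j\Phi_G(\xi,\ba)+o(1)\big).
\]
\end{prop}

Sections \ref{sec:mat}--\ref{sec:ff} prove this proposition. We first deduce the results of the introduction.

\begin{proof}[Proof of Theorems \ref{thm:matrix}--\ref{thm:law} and Corollary \ref{cor}]
For integers $a,b\geq0$ define an even positive measure on $\R$ by
\[
\nu^{N}_{a,b}(B)=\frac{1}{\mathfrak a\,N^{\kappa-1+2a+2b}}\Big\langle\big|Z^{(a)}Z^{(b)}\big|^2\,\mathbf 1\Big(\frac{Z'}{NZ}\in B\Big)\Big\rangle.
\]
On $\R$ the function $Z$ is real or purely imaginary, so $|Z^{(a)}Z^{(b)}|^2=(Z^{(a)}Z^{(b)})^2$. Apply $(-1)^{a+b}\partial_{\alpha_1}^a\partial_{\alpha_2}^a\partial_{\alpha_3}^b\partial_{\alpha_4}^b$ at $\ba=0$ to Proposition \ref{prop:key}, which is allowed by Cauchy's formula. We see that $\widehat\nu^N_{a,b}$ and its derivative converge on $[0,K]$ to a function depending only on $G,a,b$, and to its derivative. As $K$ is arbitrary, L\'evy's theorem shows that $\nu^N_{a,b}$ converges weakly to a finite measure depending only on $G,a,b$. For $a=b=0$ its Fourier transform is $2\pi\Phi_G(|\xi|)$, which proves the first part of Theorem \ref{thm:law}. The bound on the derivative gives, uniformly in $N$ and $R\geq2$,
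\begin{equation}\label{tail}
\nu^N_{a,b}(|y|>R)\leq R\int_0^{2/R}\big(\widehat\nu^N_{a,b}(0)-\widehat\nu^N_{a,b}(\xi)\big)\di\xi\ll\frac1R.
\end{equation}

If $\bh$ is admissible then $\prod_j|Z^{(j)}|^{h_j}=|Z^{(a)}Z^{(b)}|^2|Z'/Z|^{h_1}$ for some $a,b\neq1$. Suppose that exactly $z$ of the indices $a,b$ are zero. Then $h_0=2z-h_1$, so $h_1<2z+1$. The measure $y^{2z}\nu^N_{a,b}$ is obtained from $\nu^N_{a,b}$ by replacing the zero indices by $1$, so it satisfies \eqref{tail}. Hence $|y|^{h_1}$ is uniformly integrable, and $\int|y|^{h_1}\di\nu^N_{a,b}$ converges to a limit depending only on $G$ and $\bh$. This proves Theorems \ref{thm:matrix}, \ref{thm:modular} and \ref{thm:ff}.

Next, $\nu^N_{1,1}=y^4\nu^N_{0,0}$, so $\widehat\nu^N_{1,1}\to2\pi\Phi_G^{(4)}$ on $[0,K]$, together with its derivative. The derivative at $\xi=0$ is the normalised average of $-\frac\ii N\int Z'^4\cdot Z'/Z$ over a line in the upper half-plane. The integrand is odd, so this integral is half the difference of the integrals above and below the real axis. By the residue theorem the expression equals $-\frac\pi N\sum_n|Z'(t_n)|^4$. This proves the second part of Theorem \ref{thm:law}, and with the table it gives the first three formulae of the corollary.

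Finally, $|Z|$ has exactly one critical point between consecutive distinct zeros. The total variation of $|Z|^4$ is therefore $2\sum_\lambda|Z(\lambda)|^4=4\int|Z^3Z'|$, which gives the last formula.
\end{proof}

\section{The matrix integrals}\label{sec:mat}

The following lemma is also used in Section \ref{sec:ff}. Fix $\rho>1$. Square brackets denote Laurent coefficients on the torus $|\omega|=\rho^{-1}$, $|w|=\rho^{-1/4}$.

\begin{lem}\label{lem:scale}
Let $H_0(\omega)$ and $H(\omega,w)$ be holomorphic and bounded by $B$ on $|\omega|\leq\rho$, $\rho^{-1}\leq|w|\leq\rho$, with $H_0(1)=H(1,1)$. Let $d=2N+O(\log N)$ be an even integer, and put
\[
\mathsf S=[\omega^{2N}]\,\cZ_\gamma(\omega)H_0(\omega)+\varepsilon\,[\omega^{2N-d/2}w^d]\,\frac{\cZ_\gamma(\omega)\cZ_\beta(w)}{\cZ_\beta(\omega/w)}\frac{H(\omega,w)}{1-\omega/w^2}.
\]
Then $\e^{\Sigma-\xi}\,\mathsf S=2N^{\kappa-1}\big(H_0(1)\Phi_G(\xi,\ba)+O(B\log N/N)\big)$.
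\end{lem}

\begin{proof}
Write the coefficients as Cauchy integrals. In the second term move $w$ out to $|w|=\rho$. The new integral is $O(B\rho^{-N/2})$, and all the singularities crossed lie inside the loop $w=\e^{-v/N}$, $|v|=1$. In the contribution of this loop, and in the first term, move $\omega$ out to $|\omega|=\rho$. The new integrals are again $O(B\rho^{-N/2})$. The singularities crossed are near $\omega=1$, $w$ and $w^2$, and lie inside the loop $\omega=\e^{-2x/N}$, $|x|=2$. On the loops we apply \eqref{scale}, together with
\[
\frac{\omega^{d/2-2N}w^{-d}}{1-\omega/w^2}=\frac{N\e^{2x+2v}}{2(x-v)}\Big(1+O\Big(\frac{\log N}N\Big)\Big).
\]
The changes of variable contribute the factors $2/N$ and $1/N$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key} for matrices]
With $u=\e^{\ii t}$, the integrand of $I$ is $\e^{\Sigma-\xi}u^{-4N}\det\mathsf A(U)$, where $\mathsf A(z)=1/\cZ_\beta(uz)$. Thus $I$ is $\pi\e^{\Sigma-\xi}$ times the coefficient of $u^{4N}$ in $\int_G\det\mathsf A(U)\,\di\mu_{\mathrm{Haar}}$.

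We use the identity of Basor and Ehrhardt \cite{BE}, as recalled in \cite[Lemma 1.1 and Proposition 1.2]{CJ}. Let $\mathsf A(z)=\exp\sum_{n\geq1}l_nz^n$ be holomorphic on the closed unit disc, and let $c_n$ be the Laurent coefficients of $\mathsf A(1/z)/\mathsf A(z)$. Then
\[
\int_G\det\mathsf A(U)\,\di\mu_{\mathrm{Haar}}=\exp\Big(\sigma\sum_nl_{2n}+\frac12\sum_nnl_n^2\Big)\det\big(1+\varepsilon\,(c_{d+i+j})_{i,j\geq0}\big),
\]
where $d=2N$ in the orthogonal cases and $d=2N+2$ in the symplectic case. The formula for $\mathrm O^-(2N)$ follows from that for $\mathrm{USp}(2N-2)$ on adjoining the eigenvalues $\pm1$.

For our $\mathsf A$ and small $u$, the exponential is $\cZ_\gamma(u^2)$ and $c_n=O(u^n)$. So the determinant is $1+\varepsilon\sum_{j\geq0}c_{d+2j}+O(u^{4N+2})$. Putting $\omega=u^2$ and $w=uz$, we find that the coefficient of $u^{4N}$ is $\mathsf S$ with $H_0=H=1$. Lemma \ref{lem:scale} completes the proof.
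\end{proof}

\section{Newforms of prime level}\label{sec:mod}

In this section $\sigma=1$ and GRH is assumed.

\subsection{The dual family}

For a primitive character $\chi$ modulo $d\geq1$ put
\[
\cA(s,\chi)=\prod_pA_p(\chi(p)p^{-s})=\exp\Big(-\frac\xi N\frac{L'}L(s,\chi)\Big)\prod_{j=1}^4L\Big(s+\frac{\alpha_j}N,\chi\Big).
\]
It is holomorphic for $\Re s>1/2$, except that for $d=1$ it is $\zeta_\beta(s)$, which has singularities in $|s-1|<1/N$.

\begin{lem}\label{lem:dual}
For $0\leq\xi\leq K$, $j=0,1$ and $T\geq2$,
\[
\sideset{}{^*}\sum_{\chi\bmod d}\int_{-T}^T\Big|\partial_\xi^j\cA\Big(\frac12+\frac1N+\ii t,\chi\Big)\Big|\di t\ll\phi(d)\,T^{5/4}\Big(1+\frac dq\Big)^{1/2}N^4\Big(\frac N{\log N}\Big)^j.
\]
\end{lem}

\begin{proof}
Montgomery \cite[Theorem 10.1]{Mont} proved that $\sum_\chi^*\int_{-T}^T|L(\frac12+\ii t,\chi)|^4\di t\ll\phi(d)T\log^4dT$. By convexity the same bound holds on the lines $1/2\leq\Re s\leq3/4$, and by H\"older's inequality it holds for our product of four $L$-functions.

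By the Hadamard product and GRH, $-\Re L'/L\leq\frac12\log dT+O(1)$ on our line. The exponential is therefore $\ll(dT)^{K/2N}\ll(1+dT/q)^{1/10}$.

For $j=1$ there is an extra factor $|L'/L|/N$. On GRH, Selberg's bound $S(t,\chi)\ll\log dT/\log\log(10dT)$ \cite{Selberg} shows that an interval of length $1/\log N$ contains $O(\log(qdT)/\log N)$ ordinates of zeros. The partial fraction expansion then gives $L'/L\ll N\log(qdT)/\log N$. The lemma follows since $\log(qdT)\ll N\log(2+dT/q)$.
\end{proof}

\subsection{Applying Petersson's formula}

For $p\neq q$, let $\e^{\pm\ii\theta}$ be the Satake parameters of $f$. The Hecke relations give
\[
A_p(\e^{\ii\theta}X)A_p(\e^{-\ii\theta}X)=\sum_{j,l\geq0}b(p^j,p^l)\lambda_f(p^j)X^{j+2l},\qquad b(p^j,p^l)=a_{j+l}a_l-a_{j+l+1}a_{l-1},
\]
with $a_{-1}=0$. Extend $b$ multiplicatively, with $b(m,n)=0$ if $q\mid mn$. Then $b(m,n)\ll(mn)^\delta$, $b(p^j,1)=a_j$, and $b(1,p)=\gamma(\log p/N)$ by \eqref{a2}.

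Recall that $\varepsilon_f=-\ii^k\sqrt q\,\lambda_f(q)$ \cite{ILS}. So the Euler factor at $q$ is the same for all $f$ with $\varepsilon_f=\varepsilon$. With $u=-\ii t$, the integrand of $I$ is
\[
\e^{\Sigma-\xi}\e^{4Nu}W(u)\sum_{m,n}\frac{b(m,n)\lambda_f(m)}{m^{1/2+u}n^{1+2u}}\qquad(\Re u=3),
\]
where
\[
W(u)=A_q(-\ii^k\varepsilon q^{-1-u})\exp\Big(-\frac\xi N\frac{\Gamma'}\Gamma\Big(\frac k2+u\Big)\Big)\prod_{j=1}^4\frac{\Gamma(k/2+u+\alpha_j/N)}{\Gamma(k/2)}.
\]
The function $W$ is holomorphic and $O(\e^{-|u|})$ for $-1/4\leq\Re u\leq3$, and $W(u)=1+O(1/N)$ for $u\ll1/N$.

For $q\nmid m$, the sum $S(m,q;cq)$ equals $-S(m\bar q,1;c)$ if $q\nmid c$ and vanishes otherwise. Petersson's formula for the pairs $(m,1)$ and $(m,q)$ therefore gives
\begin{align*}
2\sum_{\varepsilon_f=\varepsilon}\omega_f\lambda_f(m)=\mathbf 1_{m=1}&+2\pi\ii^{-k}\sum_{q\mid c}\frac{S(m,1;c)}cJ_{k-1}\Big(\frac{4\pi\sqrt m}c\Big)\\
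&+2\pi\varepsilon\sum_{q\nmid c}\frac{S(m\bar q,1;c)}{c\sqrt q}J_{k-1}\Big(\frac{4\pi\sqrt m}{c\sqrt q}\Big).
\end{align*}
Put $(C,\ell)=(c,1)$ if $q\mid c$, and $(C,\ell)=(c\sqrt q,q)$ otherwise. For $1/2<y_0<2$ we have
\[
\frac{2\pi}CJ_{k-1}\Big(\frac{4\pi\sqrt m}C\Big)=\frac1{2\pi\ii}\int_{(y_0)}g(y)\Big(\frac C{2\pi}\Big)^{-2y}m^{y-1/2}\di y,\qquad g(y)=\frac{\Gamma(k/2-y)}{\Gamma(k/2+y)},
\]
and $g(y)\ll(1+|y|)^{-2y_0}$. We take $y_0=3/4$ if $C<q$ and $y_0=3/2$ otherwise. Then
\begin{equation}\label{decomp}
I=\pi\e^{\Sigma-\xi}\Big(K_0+\ii^{-k}\sum_{q\mid c}K_c+\varepsilon\sum_{q\nmid c}K_c\Big),
\end{equation}
where, writing $v=u-y$,
\begin{align*}
K_0&=\frac1{2\pi\ii}\int_{(3)}\e^{4Nu}W(u)\sum_n\frac{b(1,n)}{n^{1+2u}}\,\di u,\\
K_c&=\frac1{(2\pi\ii)^2}\int_{(y_0)}\int_{(3)}\e^{4Nu}W(u)g(y)\Big(\frac C{2\pi}\Big)^{-2y}\sum_{m,n}\frac{b(m,n)S(m\bar\ell,1;c)}{m^{1+v}n^{1+2u}}\,\di u\,\di y.
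\end{align*}
All sums and integrals here converge absolutely.

\subsection{Bounding the dual terms}

We expand the Kloosterman sums in characters, as in \cite{ILS}. For every integer $m$,
\[
S(m,1;c)=\frac1{\phi(c)}\sum_{\substack{c=dr\\(d,r)=1}}\mu(r)S(m,0;r)\sideset{}{^*}\sum_{\chi\bmod d}\tau(\bar\chi)^2\bar\chi(r)^2\chi(m).
\]
This leads to the series
\[
B_{\chi,r}(u,v)=\sum_{m,n}\frac{b(m,n)\chi(m)S(m,0;r)}{m^{1+v}n^{1+2u}}.
\]
Let $\Re u\geq1/4$ and $\Re v\geq-1/2$. At $p\nmid qr$ the Euler factor is $A_p(\chi(p)p^{-1-v})+O(p^{-3/2+\delta})$, and at $p\mid r$ it is $O(p^{1/2+\delta})$. So $B_{\chi,r}$ is $\cA(1+v,\chi)$ times a holomorphic function of size $O(r^{2/3})$.

Move the $u$-contour in $K_c$ to $\Re u=y_0-1/2+1/N$, where $\Re(1+v)=1/2+1/N$. Singularities are crossed only for $d=1$, and they lie inside the circle $|v|=1/N$. On the new line $|\e^{4Nu}C^{-2y}|\asymp q^{-1}(q/C)^{2y_0}$. At fixed $\Im v=t$, the integral of $|W(u)g(y)|$ is $O((1+|t|)^{-3/2})$. Also $d\phi(d)r^{2/3}/\phi(c)\ll cr^{-5/4}$. By Lemma \ref{lem:dual}, the new line contributes to $\partial_\xi^jK_c$ an amount
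\[
\ll\frac cq\Big(\frac qC\Big)^{2y_0}\Big(1+\frac cq\Big)^{1/2}N^4\Big(\frac N{\log N}\Big)^j.
\]
The sum over $c$ of the factor in front of $N^4$ is
\[
\ll\sum_{n\geq1}n^{-3/2}+q^{-1/4}\sum_{c<\sqrt q}c^{-1/2}+\sqrt q\sum_{c>\sqrt q}c^{-2}\Big(1+\frac cq\Big)^{1/2}\ll1.
\]
These terms are therefore $O(N^4)$ for $j=0$ and $O(N^5/\log N)$ for $j=1$.

\subsection{The main terms}

There remain $K_0$ and the integrals over $|v|=1/N$, in which $d=1$ and $r=c$. We use $u$ and $v$ as variables in the latter and move $u$ to $\Re u=3/2$ for every $c$. The terms with $q\mid c$ total
\[
\ll N^3\sum_{q\mid c}\frac{(q/c)^3c^{2/3}}{\phi(c)}\ll q^{-1/4}.
\]
The terms with $q\nmid c$ total
\begin{equation}\label{swap}
\frac1{(2\pi\ii)^2}\oint_{|v|=1/N}\int_{(3/2)}\e^{2Nu+2Nv}W(u)g(y)\,\mathcal E(u,v)\,\di u\,\di v,\qquad\mathcal E=\sum_{q\nmid c}\frac{\mu(c)B_{1,c}(u,v)}{\phi(c)c^{2y}},
\end{equation}
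with $y=u-v$. The Euler factor of $\mathcal E$ at $p\neq q$ is
\[
\Big(1+\frac{p^{-2y}}{p-1}\Big)\sum_{l\geq0}\frac{b(1,p^l)}{p^{l(1+2u)}}+\big(1-p^{-2y}\big)\sum_{j\geq1,\,l\geq0}\frac{b(p^j,p^l)}{p^{j(1+v)+l(1+2u)}}.
\]
Comparing first-order terms, we obtain
\[
\mathcal E(u,v)=\zeta_\gamma(1+2u)\,\zeta(1+2u-2v)\frac{\zeta_\beta(1+v)}{\zeta_\beta(1+2u-v)}H(u,v),\qquad
\sum_n\frac{b(1,n)}{n^{1+2u}}=\zeta_\gamma(1+2u)H_0(u),
\]
where $H$ and $H_0$ are holomorphic and bounded for $\Re u\geq-1/10$ and $|v|\leq1/10$. Their Euler factors at the origin agree for $p\neq q$. As $q\to\infty$ the coefficients $a_j$ at a fixed prime tend to $\binom{j+3}3$, and $\sum_lb(1,p^l)X^l$ tends to $(1+X)/(1-X)^5$. By dominated convergence, both $H(0,0)$ and $H_0(0)$ tend to
\[
\prod_p\Big(1-\frac1p\Big)^6\frac{1+1/p}{(1-1/p)^5}=\frac6{\pi^2}.
\]

Now move $u$ to $\Re u=-1/20$ in $K_0$ and in \eqref{swap}. On RH the zeta factors have polynomial growth, and their only singularities in this region lie inside $|u|=2/N$. The new lines contribute $O(\e^{-N/20})$. On the circles we substitute $(x/N,v/N)$ for $(u,v)$ and apply \eqref{scale}. Then \eqref{decomp} gives
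\[
\partial_\xi^jI=\pi\cdot\frac6{\pi^2}N^5\big(\partial_\xi^j\Phi_G(\xi,\ba)+o(1)\big),\qquad j=0,1.
\]
This proves Proposition \ref{prop:key} for newforms.\qed

\section{The hyperelliptic ensemble}\label{sec:ff}

In this section $\sigma=\varepsilon=-1$, all polynomials are monic, and constants may depend on $q$. By Weil's theorem, for $V\in\cH_n$ the polynomial $\cL(u,\chi_V)$ is a product of fewer than $n$ factors $1-\eta u$ with $|\eta|\leq1$.

\subsection{An upper bound}

The next lemma is due to Florea \cite[Theorem 2.7]{Florea} for odd $n$, by the method of Soundararajan \cite{Sound}. We need both parities, so we include the proof.

\begin{lem}\label{lem:upper}
With $M=\min(n,|\sin\theta|^{-1})$, we have $q^{-n}\sum_{V\in\cH_n}|\cL(\e^{\ii\theta},\chi_V)|^4\ll n^{4+\delta}M^6$.
\end{lem}

\begin{proof}
We may assume that $n$ is large. Let $\varpi(t)=(1-t)\e^{-t}$. For integers $J\geq2$ and $|\eta|\leq1$,
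\begin{equation}\label{major}
\log|1-\eta|\leq\frac1J-\Re\sum_{m<J}\varpi\Big(\frac mJ\Big)\frac{\eta^m}m.
\end{equation}
By the maximum principle it suffices to check this for $|\eta|=1$. Put $z=\e^{-1/J}\eta$, so that $\log|1-\eta|\leq\log|1-z|+1/2J$. The right side of \eqref{major} equals
\[
\log|1-z|+\frac1{2J}+\frac{1-|z|^2}{2J|1-z|^2}-\Re\int_0^1\frac{z^{J+1}t^{J-1}(1-t)}{(1-z)(1-tz)}\di t.
\]
As $|1-tz|\geq|1-z|/2$, the integral is at most $2|z|^{J+1}/(J(J+1)|1-z|^2)$ in modulus, which is less than the preceding term. This proves \eqref{major}.

Sum \eqref{major} over the factors of $\cL$. We have $\sum_{m\leq J}\cos(2m\theta)/m=\log\min(J,|\sin\theta|^{-1})+O(1)$ and $\sum_{P\mid V}1/|P|\ll\log\log n$. Hence, for $J\leq n$,
\[
\log|\cL(\e^{\ii\theta},\chi_V)|\leq\frac nJ+\sum_{\deg P<J}c_P\chi_V(P)+\frac12\log M+O(\log\log n),
\]
where $c_P=\varpi(\deg P/J)\cos(\theta\deg P)/\sqrt{|P|}$. Here $\sum c_P^2\leq\mathcal V=\frac12\log(nM)+O(1)$. For any set of primes of degree at most $n/2k$, orthogonality of characters gives
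\begin{equation}\label{mom}
q^{-n}\sum_{\deg V=n}\Big(\sum_Pc_P\chi_V(P)\Big)^{2k}\leq\frac{(2k)!}{2^kk!}\Big(\sum_Pc_P^2\Big)^k\ll\Big(\frac{2k}\e\sum_Pc_P^2\Big)^k.
\end{equation}

Fix a large constant $A$. Let $\log n\leq Y\leq n$ and $J=\lceil An/Y\rceil$, and put $Y_1=(1-3/A)Y$. Suppose that $\log|\cL|\geq\frac12\log M+Y$. Then either the primes of degree at most $J/\log n$ contribute at least $Y_1$, or the others contribute at least $Y/A$. For the first event apply \eqref{mom} with $k=\lfloor\min(Y_1^2/2\mathcal V,5Y)\rfloor$. For the second, where $\sum c_P^2\ll\log\log n$, apply it with $k=\lfloor n/2J\rfloor$. The proportion of such $V$ is therefore
\[
\ll\e^{-Y_1^2/2\mathcal V}+\e^{-5Y}.
\]
Values $Y>n$ do not occur, and $Y<\log n$ contributes $O(M^2n^4)$ to the moment. Integrating against $M^2\e^{4Y}\di Y$ gives $O(M^2\e^{8\mathcal V}n^{\delta})$ if $A$ is large enough, as required.
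\end{proof}

Put
\[
\cA(u,\chi)=\prod_PA_P\Big(\frac{\chi(P)u^{\deg P}}{\sqrt{|P|}}\Big)=\exp\Big(\frac\xi N\frac{u\cL'}{\cL}(u,\chi)\Big)\prod_{j=1}^4\cL(u\e^{-\alpha_j/N},\chi)=\sum_f\frac{a(f)\chi(f)}{\sqrt{|f|}}u^{\deg f}.
\]
Let $V\in\cH_n$ with $1\leq n\leq3N$, and let $|u|=\e^{-1/N}$. Then $\Re(u\cL'/\cL)\leq n/2$ and $|u\cL'/\cL|\ll N^2$. For $0\leq\xi\leq K$ and $j=0,1$ it follows that $\partial_\xi^j\cA\ll N^j\sum_i|\cL(u\e^{-\alpha_i/N})|^4$. The functions $|\cL(u)|^4$ and $|\cL(u)|^4|1-u^2|^{10}$ are subharmonic, and $|1-u^2|\asymp|1-u^2\e^{-2\alpha_i/N}|$ on our circle. So Lemma \ref{lem:upper} gives
\begin{equation}\label{ffA}
\sum_{V\in\cH_n}\oint|\partial_\xi^j\cA(u,\chi_V)|\,|\di u|\ll q^nN^{9+j+\delta},\qquad
\sum_{V\in\cH_n}\oint|\partial_\xi^j\cA(u,\chi_V)|\,|1-u^2|^{10}|\di u|\ll q^nN^{4+j+\delta}.
\end{equation}

\subsection{Applying Poisson summation}

As for matrices, $I$ is $\pi\e^{\Sigma-\xi}$ times the average of $[u^{4N}]\cA(u,\chi_D)$. By M\"obius inversion,
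\[
I=\frac{\pi\e^{\Sigma-\xi}}{|\cH_{2N+1}|}\sum_E\mu(E)T_E,\qquad T_E=\sum_{\deg F=m}[u^{4N}]\cA(u,\chi_{E^2F}),\qquad m=2N+1-2\deg E.
\]
Write $F=F_0F_1^2$ with $F_0$ square-free, necessarily of odd degree. Then $\cA(u,\chi_{E^2F})$ is $\cA(u,\chi_{F_0})$ times a finite Euler product of size $O(|EF_1|^\delta)$. By \eqref{ffA}, $\partial_\xi^jT_E\ll q^{2N}|E|^{-2+\delta}N^{9+j+\delta}$. So the terms with $|E|>N^2$ contribute $O(N^{7+j+\delta})$ to $\partial_\xi^jI$.

Now let $|E|\leq N^2$ and put $M=N-1+\deg E$. For $\deg f=4N$, Florea's Poisson formula \cite[Lemmas 2.3 and 2.4]{Florea} reads
\[
\sum_{\deg F=m}\chi_F(f)=\frac{q^m}{|f|}\Big(G(0,f)+(q-1)\sum_{\deg V<2M}G(V,f)-\sum_{\deg V=2M}G(V,f)\Big).
\]
Here $G(V,f)$ is multiplicative in $f$. If $P^e\,\|\,V$, with $e=\infty$ for $V=0$, then
\[
G(V,P^i)=\begin{cases}\phi(P^i)&i\leq e,\ i\text{ even},\\ -|P|^{i-1}&i=e+1,\ i\text{ even},\\ \big(\frac{VP^{-e}}P\big)|P|^{i-1/2}&i=e+1,\ i\text{ odd},\\ 0&\text{otherwise}.\end{cases}
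\]
Thus $T_E$ is $q^{m-2N}$ times the same linear combination of the coefficients $[u^{4N}]B_V(u)$, where
\[
B_V(u)=\sum_{(f,E)=1}\frac{a(f)G(V,f)}{|f|}u^{\deg f}.
\]

\subsection{Bounding the dual terms}

Let $V=V_0V_1^2$ with $V_0\neq1$ square-free, and put $X=u^{\deg P}/\sqrt{|P|}$. For $P\nmid E$, the Euler factor of $B_V$ is $1+a_1\chi_V(P)X$ if $P\nmid V$, and $1-a_2X^2$ if $P\,\|\,V$. By the prime polynomial theorem,
\begin{equation}\label{ZEuler}
\cZ_\psi(u)=\prod_P\exp\sum_{j\geq1}\frac1j\,\psi\Big(\frac{j\deg P}N\Big)\Big(\frac{u^{\deg P}}{|P|}\Big)^j.
\end{equation}
By \eqref{a2}, the factor of $\cZ_\gamma(u^2)$ at $P$ is $1+a_2X^2+O(|P|^{-2+\delta})$. So at each $P\nmid EV_1$, the factors of $B_V(u)$ and of $\cA(u,\chi_{V_0})/\cZ_\gamma(u^2)$ have ratio $1+O(|P|^{-3/2+\delta})$ for $|u|\leq1$. The remaining primes contribute $O(|EV_1|^\delta)$ to the ratio.

On $|u|=\e^{-1/N}$ we have $\cZ_\gamma(u^2)^{-1}\ll|1-u^2|^{10}$. By the second bound in \eqref{ffA}, the non-square $V$ contribute to $\partial_\xi^jT_E$ an amount
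\[
\ll q^{m-2N}q^{2M}|E|^\delta N^{4+j+\delta}\ll q^{2N}N^{4+j+\delta},
\]
where we allow $\delta$ to change. Summing over $|E|\leq N^2$, their contribution to $\partial_\xi^jI$ is $O(N^{6+j+\delta})$.

\subsection{The main terms}

Write $\Omega=\omega^{\deg P}/|P|$ and
\[
\mathcal E_P(\omega)=1+\Big(1-\frac1{|P|}\Big)\sum_{i\geq1}a_{2i}\Omega^i,\qquad
\mathcal E_P(\omega,w)=\mathcal E_P(\omega)+\frac{w^{\deg P}-(\omega/w)^{\deg P}}{|P|}\sum_{i\geq0}a_{2i+1}\Omega^i.
\]
The term $V=0$ contributes $q^m[\omega^{2N}]\prod_{P\nmid E}\mathcal E_P(\omega)$ to $T_E$.

For $V=W^2$ we use the generating function in $\tau$ and $w$. Summing over the exponent of $P$ in $W$ by means of the table for $G$, we find
\[
\sum_W\tau^{\deg W}B_{W^2}(w/\sqrt q)=\frac1{1-q\tau}\prod_{P\nmid E}\mathcal E_P(\tau w^2,w).
\]
The weights $q-1$ and $-1$ in Poisson's formula amount to multiplying by $(q\tau-1)/(1-\tau)$ and taking the coefficient of $\tau^Mw^{4N}$. Put $\omega=\tau w^2$ and $d=4N-2M=2N+O(\log N)$. The squares then contribute
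\[
-q^m[\omega^{2N-d/2}w^d]\frac1{1-\omega/w^2}\prod_{P\nmid E}\mathcal E_P(\omega,w).
\]

By \eqref{a2} and \eqref{ZEuler},
\[
\prod_{P\nmid E}\mathcal E_P(\omega)=\cZ_\gamma(\omega)H_0(\omega),\qquad\prod_{P\nmid E}\mathcal E_P(\omega,w)=\frac{\cZ_\gamma(\omega)\cZ_\beta(w)}{\cZ_\beta(\omega/w)}H(\omega,w).
\]
Here $H_0$ and $H$ satisfy the hypotheses of Lemma \ref{lem:scale} with $\rho=q^{1/20}$ and $B\ll|E|^\delta$. The two main terms thus add up to $q^m\mathsf S$. For fixed $E$, as $N\to\infty$,
\[
H_0(1)\to H_E^*=\prod_P\Big(1-\frac1{|P|}\Big)^{10}\prod_{P\nmid E}\Big(1+\Big(1-\frac1{|P|}\Big)\sum_{i\geq1}\frac{d_4(P^{2i})}{|P|^i}\Big).
\]
Since $|\cH_{2N+1}|=q^{2N+1}\prod_P(1-|P|^{-2})$, multiplying out the Euler products gives
\[
\sum_E\mu(E)\frac{q^{2N+1}}{|E|^2\,|\cH_{2N+1}|}H_E^*=\mathfrak a_q.
\]
By Lemma \ref{lem:scale} and dominated convergence in $E$,
\[
\partial_\xi^jI=2\pi\mathfrak a_qN^9\big(\partial_\xi^j\Phi_{\mathrm{USp}}(\xi,\ba)+o(1)\big)+O(N^{7+j+\delta}),\qquad j=0,1.
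\]
This completes the proof of Proposition \ref{prop:key}.\qed

\end{document}
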